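\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Beyond the spectral condition]{Fourth Moment Theorems beyond the Spectral Condition: the Jacobi Structure}
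\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourth moment theorem, Markov generator, Jacobi operator, orthogonal polynomials, chaos}
\subjclass[2020]{60F05, 60J35, 60J60, 33C45}

\begin{document}

\begin{abstract}
The Gaussian Fourth Moment Theorem of Azmoodeh, Campese and Poly requires that the square of an eigenfunction with eigenvalue $\lambda$ have no spectrum above $2\lambda$. No nonconstant eigenfunction of a Jacobi generator has this property. We prove that the theorem nevertheless holds on every Jacobi chaos of degree at least two when $\alpha+\beta>3$ or $|\alpha-\beta|>1$, with bounds independent of the degree and of the dimension. For $\alpha=\beta$ the threshold $\alpha>3/2$ is exact. The proof replaces the spectral condition by a positivity property of the norms of the orthogonal polynomials, and also covers mixed and non-diffusive structures.
\end{abstract}

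\maketitle
\tableofcontents

\section{Introduction}

Nualart and Peccati~\cite{NuPe} showed that on a fixed Wiener chaos, convergence of the second and fourth moments to $1$ and $3$ is equivalent to convergence in law to $\mathcal N(0,1)$. Nourdin and Peccati~\cite{NoPe} made this quantitative, and Ledoux~\cite{Led} recast it as a statement about the spectrum of a diffusion generator $\LL$ with carr\'e du champ $\Gamma$. Azmoodeh, Campese and Poly~\cite[Theorem 3.2]{ACP} then isolated the following principle. If $\LL X=-\lambda X$, $\E X^2=1$ and
\begin{equation}\label{eq:spec}
X^2\in\bigoplus_{\eta\le 2\lambda}\operatorname{Ker}(\LL+\eta\operatorname{Id}),
\end{equation}
then
\begin{equation}\label{eq:key}
\Var\Gamma(X)\le C\lambda^2\,(\E X^4-3)
\end{equation}
with $C=1/3$, and the Fourth Moment Theorem follows. Condition~\eqref{eq:spec} combines their chaos property with their spectral condition $\lambda_{2p}\le2\lambda_p$.

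Hypotheses of the same kind underlie the extensions to other moments~\cite{AMMP}, to vectors~\cite{CNPP} and to Edgeworth expansions~\cite{MPS}. Bourguin, Campese, Leonenko and Taqqu~\cite{BCLT} allow $X^2$ to have spectrum above $2\lambda$, at the price of a remainder governed by the excess; see also~\cite{KP,DH}.

Among the three classical structures, Wiener and Laguerre satisfy~\eqref{eq:spec} and Jacobi does not. Let $x_1,\dots,x_n$ be independent $\operatorname{Beta}(\alpha,\beta)$ variables, put $s=\alpha+\beta$, and let
\begin{equation}\label{eq:jacobi}
\LL=\sum_{i=1}^n\big(x_i(1-x_i)\partial_{ii}+(\alpha-sx_i)\partial_i\big).
\end{equation}
The one-dimensional eigenvalues $k(k+s-1)$ are strictly superadditive. As a result, \eqref{eq:spec} fails for every nonconstant eigenfunction, and the remainder in~\cite{BCLT} does not tend to zero on a fixed eigenspace. In this structure, \cite{ACP} obtains only a criterion for Beta limits, for $s\le1$. Results on multilinear forms do not fill the gap. De Jong's theorem~\cite{dJ} assumes vanishing influences, and the theorem of Nourdin, Peccati, Poly and Simone~\cite{NPPS} assumes zero skewness and kurtosis at least $3$, which no Beta law has.

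Write $\HH_d$ for the \emph{chaos of degree $d$}, the space of polynomials of degree at most $d$ in $x_1,\dots,x_n$ which are orthogonal to all polynomials of degree less than $d$. It is a sum of eigenspaces of the restriction of $\LL$ to such polynomials. We denote by $d_W$ and $d_{TV}$ the Wasserstein and total variation distances.

\begin{theorem}\label{thm:main}
Assume that $\alpha+\beta>3$ or $|\alpha-\beta|>1$. There is a constant $C$, depending only on $(\alpha,\beta)$, such that the following holds for every $d\ge2$ and any number of variables.
\begin{enumerate}[(a)]
\item If $X\in\HH_d$ and $\E X^2=1$, then $\E X^4>3$ and
\[
d_W\big(X,\mathcal N(0,1)\big)\le C\sqrt{\E X^4-3}.
\]
\item If moreover $\LL X=-\lambda X$, then~\eqref{eq:key} holds, and the bound in (a) is also valid for $d_{TV}$. For $s>3$, one can take the constant $(8s-6)/(3s-9)$ in~\eqref{eq:key}.
\item A sequence $X_j\in\HH_d$, with a number of variables that may grow with $j$, converges in law to $\mathcal N(0,1)$ if and only if $\E X_j^2\to1$ and $\E X_j^4\to3$.
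\end{enumerate}
If $\alpha=\beta\le3/2$, each of these assertions fails for an eigenfunction in $\HH_2$.
\end{theorem}

Let us comment on the scope of this result.

\begin{itemize}
\item In the symmetric case it is a complete answer: the Fourth Moment Theorem holds on every chaos if and only if $\alpha>3/2$. In particular, the number $3$ in the condition on $\alpha+\beta$ cannot be lowered. The order $1/(s-3)$ of the constant in (b) is also optimal as $s\downarrow3$.
\item If $s$ is irrational, every eigenspace of $\LL$ lies in a single chaos. The theorem then applies to all eigenfunctions with eigenvalue $\lambda>s$.
\item Gaussian, Gamma and Beta variables can be mixed, and the polynomials need not be multilinear (Theorem~\ref{thm:mix}). This addresses the Jacobi case left aside in the closing remark of~\cite{ACP}.
\item Two cases remain open. For rational $s$, a high eigenspace can meet several chaoses, and we do not treat eigenfunctions that mix degrees. We also do not determine the exact boundary inside the region $s\le3$, $|\alpha-\beta|\le1$ off the diagonal.
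\end{itemize}

The proof bounds from below the component of $X^2$ of degree $2d$. The importance of this component is familiar from~\cite{NuPe} and from the work of D\"obler and Peccati~\cite{DP} on the Poisson space, where its squared norm is at least $2$. In the Jacobi structure that bound is not available. We represent the component through rotation invariant complex variables, a device known from Bargmann representations of orthogonal polynomials (see~\cite{AKK}). The new point is that the possible deficit is at most an explicit overlap probability, and that the components of $X^2$ depending on a single coordinate more than compensate for it.

\section{Main Results}

\subsection{General principle}

Let $\mu$ be a law on $\R$ with infinite support and finite moments. Its orthonormal polynomials $p_k$, taken with positive leading coefficients, satisfy
\[
xp_k=\sqrt{\omega_{k+1}}\,p_{k+1}+b_kp_k+\sqrt{\omega_k}\,p_{k-1},
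\]
where $p_{-1}=0$. Put
\[
h_0=1,\qquad h_k=\omega_1\cdots\omega_k,\qquad \varepsilon=\omega_2/\omega_1 .
\]
The leading coefficient of $p_k$ is $h_k^{-1/2}$.

\begin{definition}
The law $\mu$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}[({A}1)]
\item There is a random variable $R\ge0$ with $\E R^k=h_k$ for all $k\ge0$.
\item The number $g(\mu)=\min\big\{2(\varepsilon-1),\ \inf_{k\ge2}\big(\int p_k^4\dd\mu-3\big)\big\}$ is positive.
\end{enumerate}
\end{definition}

Let $x_1,\dots,x_n$ be independent with admissible laws $\mu_1,\dots,\mu_n$, and put $g=\min_i g(\mu_i)$. For $\bk\in\N^n$, where $\N=\{0,1,\dots\}$, set
\[
|\bk|=\sum_ik_i,\qquad p_\bk=\prod_ip^{(i)}_{k_i}(x_i),\qquad h_\bk=\prod_ih^{(i)}_{k_i}.
\]
The $p_\bk$ with $|\bk|=d$ form an orthonormal basis of $\HH_d$. Fix $X\in\HH_d$ with $\E X^2=1$ and expand
\[
X=\sum_{|\bk|=d}c_\bk p_\bk,\qquad X^2=\sum_{|\bm|\le2d}u_\bm p_\bm .
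\]
We have $u_{\mathbf 0}=1$, and we split the remaining mass of $X^2$ into
\[
M=\sum_{0<|\bm|<2d}u_\bm^2,\qquad T=\sum_{|\bm|=2d}u_\bm^2 .
\]
The fourth cumulant of $X$ is then
\begin{equation}\label{eq:kappa}
\kappa_4(X)=\E X^4-3=M+T-2 .
\end{equation}

Two multi-indices $\bk,\bl$ \emph{overlap} if $k_il_i>0$ for some $i$. Let $K,K'$ be independent random multi-indices, each equal to $\bk$ with probability $c_\bk^2$. We write $\mathbf P$ and $\mathbf E$ for probability and expectation with respect to them, and set
\[
\varrho=\mathbf P(K\text{ and }K'\text{ overlap}).
\]
For $d\ge1$ we have $\varrho\ge\mathbf P(K=K')>0$.

\begin{theorem}\label{thm:principle}
For every $d\ge2$ and every $X\in\HH_d$ with $\E X^2=1$,
\[
\kappa_4(X)\ge g\varrho\qquad\text{and}\qquad M\le\Big(1+\frac1g\Big)\kappa_4(X).
\]
\end{theorem}

The proof uses two quantities attached to a single law:
\[
A(k,l)=\int p_k^2p_l^2\dd\mu-1,\qquad B(k,l)=\frac{h_{k+l}}{h_kh_l}-1 .
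\]
Both vanish when $kl=0$. Comparison of leading coefficients gives
\begin{equation}\label{eq:lead}
\int p_kp_lp_{k+l}\dd\mu=\sqrt{1+B(k,l)} .
\end{equation}

\begin{lemma}\label{lem:one}
Under (A1), the sequence $(\omega_k)$ is nondecreasing, and for $k,l\ge1$,
\[
B(k,l)\ge\varepsilon-1\ge0,\qquad A(k,l)\ge1+B(k,l).
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $h_k^2\le h_{k-1}h_{k+1}$, that is, $\omega_k\le\omega_{k+1}$. Hence
\[
1+B(k,l)=\prod_{j=1}^l\frac{\omega_{k+j}}{\omega_j}\ge\frac{\omega_{k+1}}{\omega_1}\ge\varepsilon\ge1.
\]
Assume $k\ge l\ge1$. By~\eqref{eq:lead}, the squared coefficients of $p_kp_l$ on $p_{k+l}$ and on $p_{k-l}$ are $1+B(k,l)$ and $1+B(l,k-l)\ge1$. Their sum is at most $\int p_k^2p_l^2\dd\mu=1+A(k,l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
Write $A_i,B_i$ for the quantities attached to $\mu_i$.

\emph{Step 1: a complex model for $T$.} Take independent variables $R_1,\dots,R_n$, $\Theta_1,\dots,\Theta_n$, with $R_i$ given by (A1) for $\mu_i$ and $\Theta_i$ uniform on $[0,2\pi)$. The variables
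\[
z_\bk=h_\bk^{-1/2}\prod_j\big(\sqrt{R_j}\,e^{\mathrm i\Theta_j}\big)^{k_j}
\]
are orthonormal. Let $f=\sum_{|\bk|=d}c_\bk z_\bk$. For $|\bm|=2d$, the coefficient of $p_\bm$ in $X^2$ and the coefficient of $z_\bm$ in $f^2$ are both equal to
\[
\sum_{\bk+\bl=\bm}c_\bk c_\bl\Big(\frac{h_\bm}{h_\bk h_\bl}\Big)^{1/2}.
\]
Therefore $T=\E|f^2|^2$.

\emph{Step 2: a lower bound for $T$.} We now regard $T$ as the squared norm of $|f|^2=f\bar f$, and project this variable on two orthogonal subspaces.

The first consists of the functions of $R=(R_1,\dots,R_n)$. Integrating out the angles gives $\E[|f|^2\mid R]=\sum_\bk c_\bk^2R^\bk/h_\bk$. The squared norm of this variable is
\[
\sum_{\bk,\bl}c_\bk^2c_\bl^2\,\frac{h_{\bk+\bl}}{h_\bk h_\bl}
=\mathbf E\prod_i\big(1+B_i(K_i,K_i')\big).
\]

The second is spanned by the variables $z_\bk\bar z_\bl$, where $|\bk|=|\bl|=d$ and $\bk,\bl$ do not overlap. They have norm one by independence. Their angular frequency $\bk-\bl$ is nonzero, and it determines $(\bk,\bl)$ through its positive and negative parts. Hence they are orthonormal, and orthogonal to the functions of $R$.

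A term $c_{\bk'}c_{\bl'}z_{\bk'}\bar z_{\bl'}$ of $|f|^2$ is orthogonal to $z_\bk\bar z_\bl$ unless $\bk'-\bl'=\bk-\bl$. In that case $\bk'\ge(\bk-\bl)_+=\bk$ coordinatewise. Since $|\bk'|=|\bk|$, this forces $\bk'=\bk$ and $\bl'=\bl$. The coefficient of $|f|^2$ on $z_\bk\bar z_\bl$ is thus $c_\bk c_\bl$, and the squares of these coefficients add up to $1-\varrho$. Bessel's inequality yields
\begin{equation}\label{eq:T}
T\ge\mathbf E\prod_i\big(1+B_i(K_i,K_i')\big)+1-\varrho\ \ge\ 2-\varrho .
\end{equation}

\emph{Step 3: a lower bound for $M$.} Fix $i$ and write $X=\sum_{k=0}^dp_k^{(i)}(x_i)Y_k$, where $Y_k\in\HH_{d-k}$ does not depend on $x_i$. The $Y_k$ are orthogonal, and $\E Y_k^2=\mathbf P(K_i=k)$. Consequently
\[
\E[X^2\mid x_i]=\sum_{k=0}^d\mathbf P(K_i=k)\,p_k^{(i)}(x_i)^2 .
\]
Let $\be_i$ be the $i$th unit vector. Taking the variance gives
\[
\sum_{m=1}^{2d}u_{m\be_i}^2=\mathbf E\,A_i(K_i,K_i').
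\]
By~\eqref{eq:lead}, the term $m=2d$ equals $\mathbf P(K=K'=d\be_i)\,(1+B_i(d,d))$. All other terms belong to $M$, and different values of $i$ give different terms. Therefore
\begin{equation}\label{eq:M}
M\ge\sum_i\mathbf E\Big[A_i(K_i,K'_i)-\big(1+B_i(d,d)\big)\mathbf 1_{\{K=K'=d\be_i\}}\Big].
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:kappa}, \eqref{eq:T} and~\eqref{eq:M}, we have $\kappa_4(X)\ge\mathbf E\,\Psi(K,K')$, where
\begin{multline*}
\Psi(\bk,\bl)=\sum_iA_i(k_i,l_i)+\prod_i\big(1+B_i(k_i,l_i)\big)-1-\mathbf 1_{\{\bk,\bl\text{ overlap}\}}\\
-\sum_i\big(1+B_i(d,d)\big)\mathbf 1_{\{\bk=\bl=d\be_i\}} .
\end{multline*}
There are three cases.
\begin{enumerate}[(i)]
\item If $\bk$ and $\bl$ do not overlap, then $\Psi=0$.
\item If $\bk=\bl=d\be_i$, then $\Psi=A_i(d,d)-2=\int(p_d^{(i)})^4\dd\mu_i-3\ge g$.
\item Otherwise, choose $i$ with $k_il_i>0$. All $A_j$ and $B_j$ are nonnegative, so Lemma~\ref{lem:one} gives
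\[
\Psi\ge A_i(k_i,l_i)+B_i(k_i,l_i)-1\ge2B_i(k_i,l_i)\ge g .
\]
\end{enumerate}
Hence $\kappa_4(X)\ge g\varrho$. Finally, \eqref{eq:kappa} and~\eqref{eq:T} give $M\le\kappa_4(X)+\varrho$, and the second assertion follows.
\end{proof}

\subsection{Admissible laws}

Condition (A2) can be checked on the recurrence coefficients.

\begin{lemma}\label{lem:crit}
Assume (A1) and $\varepsilon>1$.
\begin{enumerate}[(i)]
\item If $(b_k)_{k\ge0}$ is monotone, then $g(\mu)=2(\varepsilon-1)$.
\item If $(b_k-b_0)^2\ge\omega_1$ for all $k\ge2$, then $g(\mu)\ge\varepsilon-1$.
\end{enumerate}
In both cases $\mu$ is admissible.
\end{lemma}

\begin{proof}
Let $k\ge2$. The squared coefficients of $p_k^2$ on $p_0$ and $p_{2k}$ are $1$ and $1+B(k,k)\ge\varepsilon$. We have $\sqrt{\omega_1}\,p_1=x-b_0$ and $\sqrt{\omega_1\omega_2}\,p_2=(x-b_0)(x-b_1)-\omega_1$, so the recurrence gives
\[
\int p_k^2p_1\dd\mu=\frac{b_k-b_0}{\sqrt{\omega_1}},\qquad
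\int p_k^2p_2\dd\mu=\frac{\omega_{k+1}+\omega_k-\omega_1+(b_k-b_0)(b_k-b_1)}{\sqrt{\omega_1\omega_2}} .
\]
In case (i), the second integral is at least $\sqrt\varepsilon$, whence $\int p_k^4\dd\mu\ge1+2\varepsilon$. In case (ii), the first has modulus at least $1$, whence $\int p_k^4\dd\mu\ge2+\varepsilon$.
\end{proof}

\section{Fourth Moment Theorems for Markov Generators}

We keep the notation and assumptions of the previous section.

\subsection{Eigenfunctions of diffusion generators}

Suppose that each $\mu_i$ is reversible for a diffusion generator $\LL_i$ with $\LL_ip_k^{(i)}=-\lambda_{i,k}p_k^{(i)}$, and that
\begin{equation}\label{eq:super}
\lambda_{i,k}+\lambda_{i,l}\le\lambda_{i,k+l}\le2(\lambda_{i,k}+\lambda_{i,l})\qquad(k,l\ge0).
\end{equation}
The first inequality runs in the direction opposite to the spectral condition of~\cite{ACP}. Let $\LL=\sum_i\LL_i$, let $\Gamma(X)=\frac12\LL X^2-X\LL X$, and put $\lambda_\bk=\sum_i\lambda_{i,k_i}$.

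\begin{theorem}\label{thm:gamma}
Let $d\ge2$ and let $X\in\HH_d$ satisfy $\E X^2=1$ and $\LL X=-\lambda X$ with $\lambda>0$. Then
\[
\Var\Gamma(X)\le\Big(\frac53+\frac2g\Big)\lambda^2\kappa_4(X),\qquad
d_{TV}\big(X,\mathcal N(0,1)\big)\le2\sqrt{\Big(\frac53+\frac2g\Big)\kappa_4(X)} .
\]
\end{theorem}

\begin{proof}
Put $t_\bm=1-\lambda_\bm/(2\lambda)$, so that $\Gamma(X)/\lambda=\sum_\bm t_\bm u_\bm p_\bm$. As in~\cite{Led,ACP}, the chain rule and integration by parts give $\E[X^2\Gamma(X)]=\lambda\E X^4/3$. Thus
\[
\sum_{\bm\ne\mathbf 0}t_\bm u_\bm^2=\frac{\kappa_4(X)}3,\qquad
\frac{\Var\Gamma(X)}{\lambda^2}=\sum_{\bm\ne\mathbf 0}(t_\bm^2+t_\bm)u_\bm^2-\frac{\kappa_4(X)}3 .
\]
If $u_\bm\neq0$, then $\bm\le\bk+\bl$ coordinatewise for some $\bk,\bl$ with $c_\bk c_\bl\ne0$, and $\lambda_\bk=\lambda_\bl=\lambda$. By~\eqref{eq:super}, $0\le\lambda_\bm\le4\lambda$. Hence $|t_\bm|\le1$ and $t_\bm^2+t_\bm\le2$.

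If in addition $|\bm|=2d$, then $\bm=\bk+\bl$ and $\lambda_\bm\ge2\lambda$. In that case $-1\le t_\bm\le0$, so $t_\bm^2+t_\bm\le0$. We obtain
\[
\frac{\Var\Gamma(X)}{\lambda^2}\le2M-\frac{\kappa_4(X)}3,
\]
and Theorem~\ref{thm:principle} gives the first bound. The second follows from Stein's bound $d_{TV}(X,\mathcal N(0,1))\le\frac2\lambda\sqrt{\Var\Gamma(X)}$, valid for normalized eigenfunctions of a diffusion generator (see \cite{Led} or \cite[Theorem 2.1]{AMMP}).
\end{proof}

\subsection{The whole chaos}

To reach elements of $\HH_d$ that are not eigenfunctions of $\LL$, we use the degree operator $\NN p_\bk=|\bk|p_\bk$. We say that a law $\mu$ has a \emph{Markov degree operator} if, for every $t>0$, there is an exchangeable pair $(x,x^t)$ with marginals $\mu$ such that
\[
\E[p_k(x^t)\mid x]=e^{-tk}p_k(x)\qquad(k\ge0).
\]
No diffusion property is required. The passage from the semigroup to Stein's method below follows Nourdin and Zheng~\cite{NZ} and D\"obler, Vidotto and Zheng~\cite{DVZ}.

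\begin{theorem}\label{thm:wass}
Assume that the admissible laws $\mu_i$ have Markov degree operators. If $d\ge2$, $X\in\HH_d$ and $\E X^2=1$, then
\[
d_W\big(X,\mathcal N(0,1)\big)\le\frac{13}4\sqrt{\Big(1+\frac1g\Big)\kappa_4(X)} .
\]
\end{theorem}

\begin{proof}
Take independent pairs $(x_i,x_i^t)$. Let $X_t$ be the polynomial $X$ evaluated at $(x_i^t)_i$, and put $\Delta=X_t-X$. Define
\[
\tau=\frac1{2d}(2d-\NN)X^2=\sum_\bm\Big(1-\frac{|\bm|}{2d}\Big)u_\bm p_\bm .
\]
Then $\E\tau=1$, $\Var\tau\le M$ and $\E[X^2\tau]\le1+M$. As $t\to0$, we have in $L^2$
\[
t^{-1}\E[\Delta\mid x]\to-dX,\qquad t^{-1}\E[\Delta^2\mid x]\to2d\tau .
\]
By exchangeability, $\E\Delta^4=(2-8e^{-td})\E X^4+6\E[X^2e^{-t\NN}X^2]$. Using $\kappa_4(X)\ge0$, we deduce
\[
\lim_{t\to0}t^{-1}\E\Delta^4=4d\big(3\E[X^2\tau]-\E X^4\big)\le12dM .
\]
The Cauchy--Schwarz inequality now gives $\limsup_{t\to0}t^{-1}\E|\Delta|^3\le2d\sqrt{6M}$.

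Let $\phi$ satisfy $\|\phi'\|_\infty\le\sqrt{2/\pi}$ and $\|\phi''\|_\infty\le2$. Exchangeability gives $\E[\Delta(\phi(X_t)+\phi(X))]=0$, so by Taylor's formula
\[
\big|2\E[\Delta\phi(X)]+\E[\Delta^2\phi'(X)]\big|\le\E|\Delta|^3 .
\]
Dividing by $2dt$ and letting $t\to0$, we get $|\E[\tau\phi'(X)-X\phi(X)]|\le\sqrt{6M}$. Therefore
\[
\big|\E[\phi'(X)-X\phi(X)]\big|\le\big(\sqrt{2/\pi}+\sqrt6\big)\sqrt M\le\tfrac{13}4\sqrt M .
\]
The supremum of the left side over such $\phi$ dominates $d_W(X,\mathcal N(0,1))$; see \cite[Lemma 2.4]{CGS}. We conclude with Theorem~\ref{thm:principle}.
\end{proof}

\begin{corollary}[Fourth Moment Theorem]\label{cor:fmt}
Let $(x_i)_{i\ge1}$ be independent, with laws in a finite set of admissible laws having Markov degree operators. Fix $d\ge2$ and let $X_j\in\HH_d$, each depending on finitely many variables. The following are equivalent.
\begin{enumerate}[(i)]
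\item $X_j$ converges in law to $\mathcal N(0,1)$.
\item $\E X_j^2\to1$ and $\E X_j^4\to3$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (ii) implies (i) follows from Theorem~\ref{thm:wass} after normalization.

For the converse, we first check that $\|X\|_6\le C_d\|X\|_2$ on $\HH_d$, uniformly in the number of variables. This is trivial for $d=0$. For $d\ge1$, write $X$ as a sum of martingale differences,
\[
X=\sum_i\sum_{k=1}^dp_k^{(i)}(x_i)Y_{i,k},
\]
where $Y_{i,k}\in\HH_{d-k}$ depends only on $x_1,\dots,x_{i-1}$. The inequalities of Burkholder and Minkowski give $\|X\|_6^2\le C\sum_{i,k}\|Y_{i,k}\|_6^2$, where $C$ depends on $d$ and on the finite set of laws. Since $\sum_{i,k}\|Y_{i,k}\|_2^2=\|X\|_2^2$, the claim follows by induction on $d$.

Under (i), the sequence $(X_j)$ is tight, hence bounded in $L^2$ by the claim and the Paley--Zygmund inequality. It is then bounded in $L^6$, and (ii) follows by uniform integrability.
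\end{proof}

\section{Applications}

The recurrence coefficients used below are classical; see~\cite{KLS}.

\subsection{Wiener and Laguerre structures}\label{s:wl}

For the standard Gaussian law, $h_k=k!$ and $b_k=0$, so (A1) holds with $R$ exponential. For the Gamma law with shape $\nu>0$,
\[
h_k=k!\,\nu(\nu+1)\cdots(\nu+k-1),\qquad b_k=2k+\nu,
\]
and (A1) holds with $R$ the product of an exponential variable and an independent Gamma variable of shape $\nu$.

In both cases $\varepsilon\ge2$, so $g(\mu)\ge2$ by Lemma~\ref{lem:crit}(i). The Ornstein--Uhlenbeck and Laguerre generators have eigenvalues $\lambda_k=k$. Hence~\eqref{eq:super} holds and the degree operator is Markov.

\subsection{Jacobi structure}

Let $\mu=\operatorname{Beta}(\alpha,\beta)$ and $s=\alpha+\beta>1$. Then, for $k\ge0$,
\begin{equation}\label{eq:omega}
16\,\omega_{k+1}=\frac{(k+1)(k+s-1)(k+\alpha)(k+\beta)}{\big(k+\frac{s-1}2\big)\big(k+\frac{s+1}2\big)\big(k+\frac s2\big)^2},
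\end{equation}
and
\begin{equation}\label{eq:b}
b_0=\frac12+\frac{\alpha-\beta}{2s},\qquad
b_k=\frac12+\frac{(\alpha-\beta)(s-2)}{2(2k+s-2)(2k+s)}\quad(k\ge1).
\end{equation}

\begin{proposition}\label{prop:jacobi}
Assume that $s>3$ or $|\alpha-\beta|>1$. Then $\mu$ is admissible and has a Markov degree operator, and the eigenvalues $\lambda_k=k(k+s-1)$ satisfy~\eqref{eq:super}. If $s>3$, then
\[
g(\mu)\ge\frac{2(s-3)}{s+3}.
\]
\end{proposition}

\begin{proof}
Either assumption implies $s>1$.

\emph{Condition (A1).} We apply Frullani's formula $\log(a/b)=\int_0^\infty(e^{-bu}-e^{-au})\,u^{-1}\mathrm du$ to~\eqref{eq:omega}. This gives
\begin{equation}\label{eq:frullani}
\log(16\,\omega_{k+1})=-\int_0^\infty e^{-ku}\,v(u)\,\frac{\mathrm du}u,
\end{equation}
where
\[
v(u)=2e^{-su/2}\Big(\cosh\frac{(s-2)u}2+\cosh\frac{(\alpha-\beta)u}2-\cosh\frac u2-1\Big).
\]
One of $|s-2|$ and $|\alpha-\beta|$ exceeds $1$, so $v>0$ on $(0,\infty)$. Moreover, $v(u)=O(u^2)$ at the origin and $v$ decays exponentially at infinity. Hence
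\[
\Pi(\mathrm du)=\frac{v(u)}{u(1-e^{-u})}\dd u
\]
is a finite positive measure. Summing~\eqref{eq:frullani}, we find
\[
\log(16^kh_k)=-\int_0^\infty(1-e^{-ku})\,\Pi(\mathrm du).
\]
Thus (A1) holds with $R=e^{-S}/16$, where $S$ is compound Poisson with L\'evy measure $\Pi$. Formula~\eqref{eq:frullani} also shows that $\varepsilon>1$.

\emph{Condition (A2).} If $s\ge2$, the sequence $(b_k)_{k\ge0}$ is monotone by~\eqref{eq:b}, and Lemma~\ref{lem:crit}(i) gives $g(\mu)=2(\varepsilon-1)$. Using $4\alpha\beta\le s^2$, we get
\[
\varepsilon=\frac{2s^3}{(s+3)(s+2)^2}\Big(1+\frac{s+1}{\alpha\beta}\Big)\ge\frac{2s}{s+3},
\]
which yields the stated bound on $g(\mu)$.

If $s<2$, then $|\alpha-\beta|>1$, and for $k\ge1$ the numbers $b_0$ and $b_k$ lie on opposite sides of $1/2$. Since $\omega_1=\alpha\beta/(s^2(s+1))$ and $4\alpha\beta=s^2-(\alpha-\beta)^2\le s^2-1$, we have
\[
\frac{(b_k-b_0)^2}{\omega_1}\ge\frac{(\alpha-\beta)^2(s+1)}{4\alpha\beta}\ge\frac1{s-1}\ge1 .
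\]
Lemma~\ref{lem:crit}(ii) applies.

\emph{The generators.} We have $\lambda_{k+l}=\lambda_k+\lambda_l+2kl$ and $2kl\le k^2+l^2\le\lambda_k+\lambda_l$, which gives~\eqref{eq:super}. Put $c=(s-1)/2$, so that $k=\sqrt{\lambda_k+c^2}-c$. The function $\lambda\mapsto\sqrt{\lambda+c^2}-c$ is the Laplace exponent of an inverse Gaussian subordinator $(\sigma_t)$. Let $(\xi_u)$ be the stationary, reversible Jacobi diffusion, independent of $\sigma$. The pair $(\xi_0,\xi_{\sigma_t})$ is exchangeable, and
\[
\E[p_k(\xi_{\sigma_t})\mid\xi_0]=\E[e^{-\lambda_k\sigma_t}]\,p_k(\xi_0)=e^{-tk}p_k(\xi_0).\qedhere
\]
\end{proof}

Assertions (a), (b) and (c) of Theorem~\ref{thm:main} now follow from Theorems~\ref{thm:principle}, \ref{thm:gamma} and~\ref{thm:wass} and Corollary~\ref{cor:fmt}. For the explicit constant, note that
\[
\frac53+\frac{s+3}{s-3}=\frac{8s-6}{3s-9}.
\]

\begin{remark}[Eigenspaces]
The eigenvalue of $p_\bk$ for the generator~\eqref{eq:jacobi} is
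\[
\lambda_\bk=s|\bk|+\sum_ik_i(k_i-1).
\]
\begin{enumerate}[(i)]
\item Let $X$ be a nonconstant eigenfunction with eigenvalue $\lambda$, and let $\bk$ be the lexicographically largest index in its expansion. Then $p_{2\bk}$ occurs in $X^2$, and $\lambda_{2\bk}=2\lambda+2\sum_ik_i^2>2\lambda$. So~\eqref{eq:spec} never holds.
\item If $s$ is irrational, $\lambda_\bk$ determines $|\bk|$, and each eigenspace lies in one chaos. Suppose that $s=a/b$ in lowest terms and that two degrees $d'<d$ occur for the same eigenvalue $\lambda$. Then $s(d-d')$ is a positive multiple of $a$ not exceeding $d'(d'-1)$, so $\lambda\ge sd'>s\sqrt a$. Thus every eigenspace with $s<\lambda\le s\sqrt a$ is still covered entirely.
\item In degree one, $\kappa_4(\sum_ic_ip_1(x_i))=\kappa_4(p_1(x_1))\sum_ic_i^4$. By Lyapunov's theorem, the fourth moment criterion holds there whenever the kurtosis of $\mu$ differs from $3$. This is always the case for $\alpha=\beta$.
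\end{enumerate}
\end{remark}

\subsection{Optimality}

The next statement completes the proof of Theorem~\ref{thm:main}. Indeed, a bounded variable with the first, second and fourth moments of $\mathcal N(0,1)$ is not Gaussian, and it violates each of (a), (b) and (c).

\begin{proposition}\label{prop:counter}
If $\alpha=\beta\le3/2$, there is a bounded eigenfunction $X\in\HH_2$ of~\eqref{eq:jacobi} with $\E X^2=1$ and $\E X^4=3$.
\end{proposition}

\begin{proof}
For $\alpha=3/2$, the $p_k$ are rescaled Chebyshev polynomials of the second kind, and $p_2^2=p_0+p_2+p_4$. We can take $X=p_2(x_1)$.

For $\alpha<3/2$, the kurtosis $m=\int p_1^4\dd\mu=3(s+1)/(s+3)$ is smaller than $2$. Let $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$ be independent copies of $p_1(x_1)$. Every bilinear form in $(\xi,\eta)$ is a bounded eigenfunction with eigenvalue $2s$.

Take for $n$ a power of two, and let $H$ be an $n\times n$ Hadamard matrix. Put
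\[
Y=\frac1n\sum_{i,j}H_{ij}\xi_i\eta_j=\sum_jV_j\eta_j,\qquad V_j=\frac1n\sum_iH_{ij}\xi_i .
\]
Then $\sum_jV_j^2=n^{-1}\sum_i\xi_i^2$ and $\E V_j^4=n^{-2}(3+(m-3)/n)$. Hence $\E Y^2=1$, and conditioning on $\xi$ gives
\[
\E Y^4=3\,\E\Big(\sum_jV_j^2\Big)^2+(m-3)\sum_j\E V_j^4
=3+\frac{6(m-2)}n+\frac{(m-3)^2}{n^2}.
\]
This is less than $3$ for large $n$. On the other hand, $n^{-1}\sum_{i,j}\xi_i\eta_j$ has variance one and fourth moment $(3+(m-3)/n)^2$, which exceeds $3$ for large $n$. The bilinear forms of variance one form a connected set, so one of them has fourth moment $3$.
\end{proof}

The second part of this proof applies to any compactly supported law with kurtosis less than $2$, and in particular to the asymmetric Beta laws with this property.

\begin{remark}[Order of the constant]
Let $\alpha=\beta$ and $X=p_2(x_1)$. Both $\kappa_4(X)$ and $\Var\Gamma(X)$ are smooth functions of $s$ near $3$. At $s=3$ the first vanishes and the second does not. Hence the best constant in~\eqref{eq:key} is at least $c/(s-3)$, for some $c>0$, as $s\downarrow3$.
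\end{remark}

\begin{remark}[Gamma limits]
The Gamma criterion of~\cite{ACP} does not extend to $\HH_2$. Let $\alpha=\beta>3/2$. For standardized variables, $\kappa_4-\frac32\kappa_3^2$ is zero for Gamma laws and negative for Beta laws. It is therefore negative for $p_2(x_1)$, which is an increasing affine function of a $\operatorname{Beta}(1/2,\alpha)$ variable. By Theorem~\ref{thm:principle}, it is positive for the symmetric variable $p_1(x_2)p_1(x_3)$. Hence, for some $\theta\in(0,\pi/2)$, the bounded variable
\[
\cos\theta\,p_2(x_1)+\sin\theta\,p_1(x_2)p_1(x_3)
\]
has the first four moments of a standardized Gamma law.
\end{remark}

\subsection{Mixed and non-diffusive cases}

Our general results do not require the coordinates to have the same law. Section~\ref{s:wl} and Proposition~\ref{prop:jacobi} therefore give the following statement, which extends the homogeneous sums of~\cite[Theorem 1.1]{ACP} to Beta variables and to the whole chaos.

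\begin{theorem}\label{thm:mix}
Fix $\delta>0$. Let $(x_i)_{i\ge1}$ be independent, each of them Gaussian, Gamma, or Beta with parameter sum at least $3+\delta$. For every $d\ge2$ and every $X\in\HH_d$ with $\E X^2=1$,
\[
d_W\big(X,\mathcal N(0,1)\big)\le\frac{13}4\sqrt{\Big(\frac32+\frac3\delta\Big)\big(\E X^4-3\big)} .
\]
If $X$ is an eigenfunction of the sum of the corresponding generators, then~\eqref{eq:key} holds with $C=8/3+6/\delta$. If only finitely many laws occur, the equivalence of Corollary~\ref{cor:fmt} holds.
\end{theorem}

\begin{proof}
All the laws involved satisfy $g(\mu_i)\ge2\delta/(6+\delta)$. Apply Theorems~\ref{thm:wass} and~\ref{thm:gamma} and Corollary~\ref{cor:fmt}.
\end{proof}

\begin{remark}[$q$-Gaussian laws]
The method gives an exact threshold in a non-diffusive family as well. For $-1<q<1$, the $q$-Gaussian law is compactly supported, with $b_k=0$ and $\omega_k=(1-q^k)/(1-q)$. Its degree operator is Markov, by the positivity of the $q$-Mehler kernel (see~\cite{BKS}). For $0<q<1$,
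\[
\log\big((1-q)^kh_k\big)=-\sum_{j\ge1}\frac{q^j}{j(1-q^j)}\,\big(1-q^{jk}\big).
\]
So (A1) holds by the compound Poisson argument used above, and $g(\mu)=2q$. For $q<0$ the kurtosis $2+q$ is less than $2$, and for $q=0$ the law is a rescaled $\operatorname{Beta}(3/2,3/2)$. In these two cases the proof of Proposition~\ref{prop:counter} applies. Hence, for independent $q$-Gaussian variables, the Fourth Moment Theorem holds on every chaos of degree at least two if and only if $q>0$.
\end{remark}

\end{document}
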